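\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bw}{\mathbf{w}}
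\newcommand{\pair}[1]{\left\langle #1 \right\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Local newforms for irreducible representations of $\U_{2n}$]
{Local newforms for irreducible representations of even unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every irreducible representation of the unramified unitary group $\U_{2n}$ and every even level,
we compute the dimension of Atobe's space of fixed vectors in the Fourier--Jacobi module.
For $n\geq2$ and odd residue characteristic,
we show that his compact subgroups have no analogue of odd level.
In their place, a family of types cut out from the Weil representation gives
a theory of newforms for all conductors, all central characters and all quadratic extensions.
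The proofs use Rankin--Selberg integrals, Macdonald's formula and Bezout matrices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The local theory of newforms goes back to Casselman \cite{C1},
who found a distinguished line in each generic representation of $\GL_2$
at the level given by its conductor.
For $\GL_n$, the generic case is due to Jacquet--Piatetski-Shapiro--Shalika \cite{JPSS1},
and the general case to Atobe--Kondo--Yasuda \cite{AKY}.
Roberts--Schmidt \cite{RS} treated $\mathrm{GSp}_4$.
For unramified unitary groups,
\begin{itemize}
\item
Atobe--Oi--Yasuda \cite{AOY} and Cheng \cite{Ch} obtained newforms
and the dimensions of the spaces of oldforms for generic representations of $\U_{2n+1}$;
\item
Dang \cite{D} proved an existence theorem for the analogous subgroups in even dimension; and
\item
Atobe \cite{At} gave a theory for tempered representations of $\U(n,n)$
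which is adapted to the Fourier--Jacobi expansions of hermitian modular forms.
\end{itemize}
Our aim is to extend the last theory to all irreducible representations and all levels.
\vskip 10pt

We first recall its setting.
Let $E/F$ be an unramified quadratic extension of $p$-adic fields,
and let $\psi$ be an additive character of $F$ with conductor $\oo_F$.
In the quasi-split unitary group $\U_{2n}$, put $K_0^W=\U_{2n}\cap\GL_{2n}(\oo_E)$ and
\[
K_{2m}^W=
\bordermatrix{
&1&2n-2&1 \cr
1&1+\pp_E^m&\oo_E&\oo_E\cr
2n-2&\pp_E^m&\oo_E&\oo_E\cr
1&\pp_E^{2m}&\pp_E^m&1+\pp_E^m
}\cap\U_{2n}\qquad(m\geq1).
\]
Let $Z\cong F$ be the root subgroup in the upper right corner.
The \emph{Fourier--Jacobi module} $\pi_\psi$ of a representation $\pi$
is its space of $(Z,\psi)$-coinvariants,
and $\pi_\psi^{K'}$ denotes the image of $\pi^{K'}$ in $\pi_\psi$.
For irreducible $\pi$, let $c(\phi_\pi)$ be the conductor of the $L$-parameter $\phi_\pi$,
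and let $a(\pi)$ be the least $m\geq0$ such that the central elements of $\U_{2n}$
lying in $K_{2m}^W$ act trivially on $\pi$.

For odd $p$ and tempered $\pi$, Atobe \cite[Theorem 1.1]{At} proved the following.
Some $\pi_\psi^{K_{2m}^W}$ is nonzero if and only if $\pi$ is $\psi$-generic.
In that case, this space vanishes for $2m<c(\phi_\pi)$,
and it is a line for $m=\lceil c(\phi_\pi)/2\rceil$ provided that $m\geq a(\pi)$.
\vskip 10pt

To state our result, let $\chi$ be the unramified quadratic character of $E^\times$, and write
\[
L(s+\tfrac12,\phi_\pi\chi)^{-1}=\prod_i(1-\alpha_iq_E^{-s}).
\]
Let $A(\pi)$ be the multiset of the $\alpha_i$, with one extra member $-1$ if $c(\phi_\pi)$ is even.
A \emph{link} is an unordered pair of members of $A(\pi)$ whose product is $1$.
Set
\[
r(\pi)=n-(\text{the maximal number of pairwise disjoint links}).
\]
We call $\pi$ \emph{$\psi$-relevant} if its standard module is $\psi$-generic
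and the order of the pole of $L(s,\phi_\pi,\Ad)$ at $s=1$ equals the number of links.

\begin{thm}[Theorem \ref{FJ}]\label{main}
Let $p$ be arbitrary, and let $\pi$ be any irreducible representation of $\U_{2n}$.
Put $c=c(\phi_\pi)$ and $r=r(\pi)$.
If $\pi$ is $\psi$-relevant, $r\geq1$ and $m\geq\max(c/2,a(\pi))$, then
\[
\dim_\C(\pi_\psi^{K_{2m}^W})=\binom{m-\lceil c/2\rceil+r-1}{r-1}.
\]
In all other cases, $\pi_\psi^{K_{2m}^W}=0$.
Moreover, $\pi$ is $\psi$-generic if and only if it is $\psi$-relevant and $r=n$.
\end{thm}

In \cite[Remark 1.2 (3)]{At}, it is asked whether there are similar subgroups of odd level.
All the groups $K_{2m}^W$ contain the group $K^J=\bigcap_mK_{2m}^W$ of integral points of the Jacobi group.
Among the subgroups with this property, the answer is negative.

\begin{thm}[Theorem \ref{odd}]\label{main2}
Suppose that $p$ is odd and $n\geq2$.
Let $c\geq1$ be odd, and let $K'\supset K^J$ be a compact open subgroup.
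Consider the irreducible $\psi$-generic tempered representations $\pi$ with trivial central character.
If $\pi_\psi^{K'}\neq0$ for all such $\pi$ of conductor $c$,
then $\pi_\psi^{K'}\neq0$ for some such $\pi$ of conductor $c+1$.
\end{thm}

Odd levels do exist if one allows types instead of subgroups.
Now let $E/F$ be any quadratic extension.
Let $\psi$ have conductor $\pp_F^{-\nu}$, where $\nu\in\{0,1\}$, and $\nu=0$ if $E/F$ is ramified.
The Weil representation of $\U_{2n}$ is an increasing union of explicit finite dimensional
representations $\Omega_m$ of $K=K_0^W$.
We regard $\JJ_m(\pi)=(\pi\otimes\Omega_m)^K$ as the space of vectors of level $2m+\nu$.
The invariants above are extended to this setting in Section \ref{sec.statement}.

\begin{thm}[Theorem \ref{weil}]\label{main3}
Let $\pi$ be an irreducible representation of $\U_{2n}$, and put $c=c(\phi_\pi\chi)$ and $r=r(\pi)$.
If $\pi$ is $\psi$-relevant and $2m+\nu\geq c$, then
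\[
\dim_\C\JJ_m(\pi)=\binom{\lfloor(2m+\nu-c)/2\rfloor+r}{r}.
\]
Otherwise $\JJ_m(\pi)=0$.
The first nonzero space is a line, and it generates all the others under the spherical Hecke algebra.
\end{thm}

\begin{rem}
\begin{enumerate}
\item
Theorem \ref{main} shows what happens without the condition on the central character in \cite{At}.
If $a(\pi)>\lceil c/2\rceil$ and $r\geq2$,
then multiplicity one fails at the first nonzero level.
The central character plays no role in Theorem \ref{main3}.
\item
Many non-generic representations have newforms.
For example, in the setting of Theorem \ref{main},
let $\pi_0$ be a $\psi$-generic tempered representation of $\U_{2n-2}$ with $L(s,\phi_{\pi_0})=1$.
The Langlands quotient of $|\cdot|_E^{1/2}\rtimes\pi_0$ is $\psi$-relevant with $r=n-1$
if $c(\phi_{\pi_0})$ is even, and is not $\psi$-relevant if $c(\phi_{\pi_0})$ is odd.
\item
For unramified $E/F$, conjugation by $\diag(\varpi\one_n,\one_n)$
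exchanges the two Whittaker data, which correspond to $\nu=0$ and $\nu=1$.
Hence every generic representation has a newform of level exactly $c(\phi_\pi)$
with respect to one of the two hyperspecial subgroups.
\item
We do not compute the dimension of $\pi^{K_{2m}^W}$ itself.
See Remark \ref{full} for what our results give.
\end{enumerate}
\end{rem}

Theorem \ref{main3} is proven first.
As in \cite{JPSS1}, \cite{Ch} and \cite{At},
we regard Rankin--Selberg integrals as formal series in the Satake parameters.
We use those for $\U_{2n}\times\GL_n(E)$ rather than $\U_{2n}\times\GL_{n-1}(E)$.
The main point is Lemma \ref{shell}:
the outermost part of a vector in $\JJ_m(\pi)$ is still fixed by the Siegel parahoric subgroup.
Macdonald's formula then shows that the level of a vector can be read from its series,
in the spirit of the $\eta$-principle of \cite{RS}.
The same formula constructs enough vectors,
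so we need neither the theta lift to $\U_{2n+1}$ nor the fundamental lemma used in \cite{AOY}.
\vskip 10pt

For a generic standard module, this identifies $\JJ_m$ with the $n$-th exterior power
of a space of Laurent polynomials in one variable.
To pass to the Langlands quotient, we compute the invariant pairing in this model.
It is governed by the Bernstein--Szeg\H{o} polynomials \cite[\S2.6]{Sz},
and reduces to one Bezout matrix of size $n$.
The rank of this matrix is $r(\pi)$, and its determinant gives the existence criterion.
Theorem \ref{main} follows from an isomorphism $\JJ_m(\pi)/\JJ_{m-1}(\pi)\cong\pi_\psi^{K_{2m}^W}$,
whose proof adapts the lattice model computation in \cite[Section 5]{At}.
The spaces $\JJ_m(\pi)$ are local analogues of spaces of Jacobi forms,
whose connection with newforms was found by Skoruppa--Zagier \cite{SZ}.
\vskip 10pt

Section \ref{sec.statement} contains the definitions and the precise statements,
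and Section \ref{sec.RS} the basic properties of the series.
The proof of Theorem \ref{main3} occupies Sections \ref{sec.unique}, \ref{sec.old} and \ref{sec.exist}.
We deduce Theorems \ref{main} and \ref{main2} in Section \ref{sec.FJ}.

\subsection*{Notation}
Let $F$ be a finite extension of $\mathbb{Q}_p$,
and let $E/F$ be a quadratic field extension with ramification index $e$ and conjugation $t\mapsto\overline t$.
We write $\oo=\oo_E$ and $\pp=\pp_E=\varpi\oo$, where $\varpi\in F$ if $e=1$.
The residue fields of $F$ and $E$ have $q$ and $q_E$ elements,
$|\cdot|$ is the normalized absolute value of $E$,
and $E^1$ is the group of elements of norm one.

Fix a character $\psi$ of $F$ which is trivial on $\pp_F^{-\nu}$ but not on $\pp_F^{-\nu-1}$,
where $\nu\in\{0,1\}$ if $e=1$, and $\nu=0$ if $e=2$.
Up to scaling by norms, these are all the non-trivial characters of $F$.
Let $\pp^{-d}$ be the largest fractional ideal on which $\psi\circ\tr_{E/F}$ is trivial, so that $d\geq0$.
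Fix also a character $\psi_0$ of $E$ with conductor $\oo$,
and a character $\chi$ of $E^\times$ extending the quadratic character of $F^\times$ attached to $E/F$.
We take $\chi$ unramified if $e=1$.

Representations are smooth and complex.
Parabolic induction and Jacquet modules are normalized.

\section{Statement of the main theorems}\label{sec.statement}
This section introduces the types $\Omega_m$ and the invariants which occur in the results.

\subsection{Unitary groups}
Let $W$ be the skew-hermitian space over $E$ with basis $f_n,\dots,f_1,f_{-1},\dots,f_{-n}$
such that $\pair{f_i,f_{-i}}=1$ for $i>0$ and $\pair{f_i,f_j}=0$ for $j\neq-i$.
The form is linear in the first variable.
Let $\Gamma$ be the $\oo$-span of this basis, and set $G=\U(W)=\U_{2n}$.
Let $w_n$ be the antidiagonal permutation matrix.
For $a\in\GL_n(E)$ and a hermitian matrix $b$, put $a^*=w_n{}^t\overline a^{-1}w_n$ and
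\[
\bm(a)=\begin{pmatrix}a&0\\0&a^*\end{pmatrix},\quad
\bn(b)=\begin{pmatrix}\one_n&bw_n\\0&\one_n\end{pmatrix},\quad
\bw=\begin{pmatrix}0&w_n\\-w_n&0\end{pmatrix}.
\]
Let $Q_j$ be the standard parabolic subgroup with Levi part $\GL_j(E)\times\U_{2n-2j}$,
and let $U=\{\bn(b)\}$ be the unipotent radical of $Q_n$.
We write $N\subset G$ and $N_j\subset\GL_j(E)$ for the upper unitriangular subgroups,
and $B_j\supset N_j$ for the Borel subgroup of $\GL_j(E)$.

The stabilizer $K=K_0^W$ of $\Gamma$ is a special maximal compact subgroup,
generated by $K\cap Q_n$ and $\bw$.
Let $\PP\subset K$ be the Siegel parahoric subgroup,
where the lower left block has entries in $\pp$.
Put $y_i=x_i+x_i^{-1}$ and
\[
\TT=\C[x_1^{\pm1},\dots,x_n^{\pm1}]^{S_n}\supset\HH=\C[y_1,\dots,y_n]^{S_n}.
\]
By the Satake isomorphism, these are the spherical Hecke algebras of $\GL_n(E)$ and $G$.
Let $\HH_k\subset\HH$ be the space of polynomials of degree at most $k$ in each $y_i$.

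\subsection{Weil representation}
Let $\omega$ be the Weil representation of $G$ attached to $\psi^{-1}$ and $\chi$.
It acts unitarily on the Schwartz space $\Sc(E^n)$ of row vectors, with
\[
\omega(\bm(a))\varphi(\xi)=\chi(\det a)|\det a|^{\frac12}\varphi(\xi a),\quad
\omega(\bn(b))\varphi(\xi)=\psi(-\xi b\,{}^t\overline\xi)\varphi(\xi),
\]
and $\omega(\bw)$ is a multiple of a Fourier transform with respect to $\psi\circ\tr_{E/F}$.
For $m\geq0$, let $\Omega_m$ be the space of functions
supported on $(\pp^{-m-d})^n$ and invariant under translation by $(\pp^m)^n$.
The formulas show that $\Omega_m$ is stable under $K$.
For a representation $\pi$ of $G$, put
\[
\JJ_m(\pi)=(\pi\otimes\Omega_m)^K,\qquad
\JJ(\pi)=(\pi\otimes\omega)^K=\bigcup_{m\geq0}\JJ_m(\pi).
\]
These are exact functors of $\pi$, and $\JJ(\pi)$ is an $\HH$-module.
The contragredient of $\omega$ arises from replacing $(\psi,\chi)$ with $(\psi^{-1},\chi^{-1})$.
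We write $\JJ'_m$ and $\JJ'$ for the corresponding functors.
For admissible $\pi$, the space $\JJ'_m(\pi^\vee)$ is dual to $\JJ_m(\pi)$.

\subsection{Representations of unitary groups}\label{sec.rep}
Define a character of $N$ by $\psi_N(\bm(u)\bn(b))=\psi_0(\sum_iu_{i,i+1})\psi(b_{n,n})$.
We say that $\pi$ is \emph{$\psi$-generic} if $\Hom_N(\pi,\psi_N)\neq0$.
This does not depend on $\psi_0$, and is the notion called $\psi_E$-generic in \cite{At}.
If $\pi$ has finite length and this space is one dimensional, $\pi$ is \emph{of Whittaker type}.

An irreducible representation $\pi$ is the unique irreducible quotient of its standard module
\begin{equation}\label{std}
I=\tau_1|\det|^{s_1}\times\dots\times\tau_\ell|\det|^{s_\ell}\rtimes\pi_0,
\qquad s_1>\dots>s_\ell>0,
\end{equation}
where $\tau_i$ and $\pi_0$ are irreducible and tempered.
The module $I$ is $\psi$-generic if and only if $\pi_0$ is.
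With $\tau^*(a)=\tau(a^*)$, the $L$-parameter of $\pi$ (see \cite{Mok}) is the $2n$-dimensional representation
\[
\phi_\pi=\phi_{\pi_0}\oplus\bigoplus_{i=1}^\ell
\left(\phi_{\tau_i}|\cdot|^{s_i}\oplus\phi_{\tau_i^*}|\cdot|^{-s_i}\right)
\]
of $W_E\times\mathrm{SL}_2(\C)$.
We denote its adjoint $L$-function by $L(s,\phi_\pi,\Ad)$.
We shall use that the standard, Rankin--Selberg and Asai gamma factors of Shahidi \cite{Sh}
agree with those of the $L$-parameters up to nonzero constants
(see \cite{H}, \cite{Mok} and \cite[Appendix B]{GI}).

Let $c=c(\phi_\pi\chi)$ be the conductor of $\phi_\pi\otimes\chi$, and put
$m_\pi=\lceil(c-\nu)/2\rceil$.
Define a polynomial of degree at most $2n$ by
\begin{equation}\label{P}
P(x)=\prod_i(1-\alpha_ix),\qquad P(q_E^{-s})=L(s+\tfrac12,\phi_\pi\chi)^{-1}.
\end{equation}
Let $A(\pi)$ be the multiset of the $\alpha_i$,
with one extra member $-1$ if $e=1$ and $c\equiv\nu\bmod2$.
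Links, the integer $r(\pi)\geq0$ and $\psi$-relevance are defined from $A(\pi)$ as in the introduction.

\subsection{Main theorems}
\begin{thm}\label{weil}
Let $\pi$ be an irreducible representation of $G$, and put $r=r(\pi)$.
\begin{enumerate}
\item
We have $\JJ_m(\pi)=0$ for $m<m_\pi$, $\dim\JJ_{m_\pi}(\pi)\leq1$,
and $\JJ_{m_\pi+k}(\pi)=\HH_k\JJ_{m_\pi}(\pi)$ for $k\geq0$.
\item
If $\JJ(\pi)\neq0$, then $\dim\JJ_{m_\pi+k}(\pi)=\binom{k+r}{r}$ for $k\geq0$.
Moreover, $\pi$ is $\psi$-generic if and only if $\JJ(\pi)\neq0$ and $r=n$.
\item
We have $\JJ(\pi)\neq0$ if and only if $\pi$ is $\psi$-relevant.
\end{enumerate}
\end{thm}

In the next two theorems, $e=1$ and $\nu=0$, so that $m_\pi=\lceil c(\phi_\pi)/2\rceil$.
Note that $K^J$ is the stabilizer of $f_n$ in $K$.

\begin{thm}\label{FJ}
Let $\pi$ be an irreducible representation of $G$, and put $r=r(\pi)$.
Then $\pi_\psi^{K_{2m}^W}\neq0$ if and only if
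$\pi$ is $\psi$-relevant, $r\geq1$ and $m\geq\max(m_\pi,a(\pi))$.
In this case, its dimension is $\binom{m-m_\pi+r-1}{r-1}$.
\end{thm}

\begin{thm}\label{odd}
Suppose that $p$ is odd and $n\geq2$.
Let $\mathcal{R}_c$ be the set of irreducible $\psi$-generic tempered representations of $G$
with trivial central character and conductor $c$.
Let $c\geq1$ be odd, and let $K'\supset K^J$ be a compact open subgroup.
If $\pi_\psi^{K'}\neq0$ for all $\pi\in\mathcal{R}_c$,
then $\pi_\psi^{K'}\neq0$ for some $\pi\in\mathcal{R}_{c+1}$.
\end{thm}

\section{Rankin--Selberg integrals}\label{sec.RS}
Here we attach formal series to vectors, and show that the series detect levels.
Throughout this section, $\pi$ has finite length and $\Pi=\pi\otimes\omega$.
We regard elements of $\Pi$ as $\pi$-valued functions on $E^n$.

\subsection{Macdonald's formula}
We need two facts which hold for every smooth representation of $G$.
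First, the projection
\begin{equation}\label{BC}
\Pi^{\PP}\rightarrow(\Pi_U)^{\GL_n(\oo)}
\end{equation}
is bijective.
This follows by averaging over $\GL_n(\oo)$ from the same statement for Iwahori subgroups
(\cite{C2}, \cite[Theorem 7.9]{BK}).
Thus $\Pi^\PP$ is a $\TT$-module.
We normalize the Satake isomorphism so that $x^{-\lambda}$ corresponds to the action of
$\varpi^\lambda=\diag(\varpi^{\lambda_1},\dots,\varpi^{\lambda_n})$ on $\Pi_N$.
The subalgebra $\HH$ acts through the Bernstein center of $G$,
so it commutes with the averaging operator $e_K\colon\Pi^\PP\rightarrow\Pi^K$.

Second, put $\bc=D/D_0$, where
\[
D=\prod_{i<j}(1-q_E^{-1}x_ix_j)\prod_i(1-q^{-1}x_i^e),\qquad
D_0=\prod_{i<j}(1-x_ix_j)\prod_i(1-x_i^e).
\]
Let $\{\pm1\}^n$ act by inverting the variables.
Then there is a constant $C>0$ such that
\begin{equation}\label{Mac}
e_K(fu)=C\Bigl(\sum_{w\in\{\pm1\}^n}w(f\bc)\Bigr)u
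\qquad(f\in\TT,\ u\in\Pi^K).
\end{equation}
Indeed, Macdonald's formula (\cite{Mac}, \cite[Theorem 4.2]{C2}) expresses $e_Kfe_K$,
for $f=x^{-\lambda}$ with $\lambda_1\geq\dots\geq\lambda_n\geq0$,
as the Weyl group symmetrization of $f$ times the $c$-function of $G$.
By $\HH$-linearity, it holds for all Laurent polynomials $f$.
For symmetric $f$, the sum over $S_n$ of the $c$-function of $\GL_n(E)$ is a positive constant,
which gives \eqref{Mac}.

\subsection{Formal series}
Suppose that $\pi$ is of Whittaker type, with Whittaker functional $l$.
Let $\epsilon_j=(0,\dots,0,1)\in E^j$.
For $v\in\Pi$, the function
\[
W_v(a)=\delta_{Q_n}(\bm(a))^{-\frac12}\,l\bigl((\Pi(\bm(a))v)(\epsilon_n)\bigr)
\]
is a $\psi_0$-Whittaker function on $\GL_n(E)$ which depends only on the image of $v$ in $\Pi_U$.
For $v\in\Pi^\PP$, put
\[
\zeta(v)=\sum_{\lambda_1\geq\dots\geq\lambda_n}
\delta_{B_n}(\varpi^\lambda)^{-\frac12}W_v(\varpi^\lambda)\,s_\lambda(x),
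\]
where $s_\lambda=\det(x_i^{\lambda_j+n-j})/\Delta$ and $\Delta=\prod_{i<j}(x_i-x_j)$.
By \cite{CS}, this is the integral of $W_v$ against the normalized spherical Whittaker function
with Satake parameter $x$.
In particular, $\zeta$ is $\TT$-linear.
The coefficient of $s_\lambda$ depends only on $v(\varpi^{\lambda_n}\epsilon_n)$.
Hence only terms with $\lambda_n\geq-m-d$ occur if $v\in\pi\otimes\Omega_m$.

\begin{lem}\label{rank}
If $\pi$ is not $\psi$-generic, then $\Pi^\PP$ is a torsion $\HH$-module.
If $\pi$ is of Whittaker type, then the following hold.
\begin{enumerate}
\item
The kernel of $\zeta$ is the $\HH$-torsion submodule of $\Pi^\PP$,
and there is a nonzero polynomial $R$ such that
$\TT\subset\zeta(\Pi^\PP)\subset\prod_iR(x_i)^{-1}\TT$.
\item
The map $\zeta$ is nonzero on $\JJ(\pi)$.
There is a rational function $\beta$ of one variable such that, for $u\in\JJ(\pi)$,
the substitution $x_i\mapsto x_i^{-1}$ multiplies $\zeta(u)/D$ by $\beta(x_i)$.
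\end{enumerate}
\end{lem}
\begin{proof}
The functions vanishing at $0\in E^n$ give a subrepresentation of $\Pi_U$.
It is compactly induced from the mirabolic subgroup,
from a twist of the coinvariants of $\pi$ for $(U,\psi_N)$.
The quotient is a twist of $\pi_U$.
Put $\GG_j=\ind_{N_j}^{\GL_j(E)}\psi_0$.
By the theory of derivatives \cite[\S3]{BZ},
$\Pi_U$ has a filtration whose bottom step is $\GG=\GG_n\otimes\pi_{N,\psi_N}$,
and whose other subquotients are $\rho_j\times\GG_{n-j}$ for $1\leq j\leq n$.
Here $\rho_j$ is a twist of the Whittaker coinvariants, for $\U_{2n-2j}$,
of the Jacquet module of $\pi$ along $Q_j$.
So $\rho_j$ has finite length.

Regard $\widetilde R=\prod_iR(x_i)$ as an element of the Bernstein center of $\GL_n(E)$
supported on the unramified component.
For a suitable $R\neq0$, the product $R(x_1)\cdots R(x_j)$ kills $\rho_j$ for every $j\geq1$.
After replacing $R$ with a power, $\widetilde R$ kills $\Pi_U/\GG$.
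If $\pi$ is not $\psi$-generic, then $\GG=0$.
If $\pi$ is of Whittaker type, then $v\mapsto W_v$ identifies $\GG$ with $\GG_n$,
so that $\zeta$ maps $\GG^{\GL_n(\oo)}$ isomorphically onto $\TT$.
Since $\TT$ is integral over $\HH$, the first assertion and (1) follow.

For (2), let $\tau_x=x_1\times\dots\times x_n$ be the unramified principal series of $\GL_n(E)$.
Its Jacquet integral is regular in $x$ and spans its Whittaker functionals,
so it gives a generator of $\Hom(\GG,\tau_x^\vee)$.
If $\widetilde R(x)\neq0$, this generator extends uniquely to $\Pi_U$,
by composing with $\widetilde R(x)^{-1}\widetilde R$.
Frobenius reciprocity gives generators $\LL_x$ of
$\Hom_G(\Pi\otimes\Ind_{Q_n}^G\tau_x,\C)$ which are regular on $X=(\C^\times\setminus\Sigma)^n$
for a finite set $\Sigma=\Sigma^{-1}$.
For the spherical vector $f_x$ and $u\in\JJ(\pi)$, the Casselman--Shalika formula gives
\[
\LL_x(u\otimes f_x)=\prod_{i<j}(1-q_E^{-1}x_i/x_j)\cdot\zeta(u).
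\]
As $\Ind_{Q_n}^G\tau_x$ is irreducible for general $x$, we get $\zeta(\JJ(\pi))\neq0$.

Let $s$ be the simple reflection $x_n\mapsto x_n^{-1}$,
and let $M_s$ be its intertwining operator, normalized by $M_sf_x=f_{sx}$.
After enlarging $\Sigma$, it is regular and involutive on $X$.
Hence $\LL_{sx}\circ M_s=\beta_1(x)\LL_x$ for a regular function $\beta_1$ on $X$
with $\beta_1(x)\beta_1(sx)=1$.
An invertible regular function on $X$ is a product of functions of one variable,
so the last relation shows that $\beta_1$ depends only on $x_n$.
Since $\prod_{i<j}(1-q_E^{-1}x_i/x_j)(1-q_E^{-1}x_ix_j)$ is $s$-invariant,
(2) holds for $i=n$, and then for all $i$ by symmetry.
\end{proof}

For the rest of this section, let $\pi$ be of Whittaker type,
and let $P$ be a polynomial with $P(0)=1$. In the applications, it will be \eqref{P}.
Define alternating rational functions by
\[
\Psi(v)=\Delta\cdot\prod_ix_i^dP(x_i)\cdot\zeta(v)\quad(v\in\Pi^\PP),
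\qquad
\Xi(u)=\Psi(u)/\bc\quad(u\in\JJ(\pi)).
\]
We identify $\bigwedge^n\C[x^{\pm1}]$ with the space of alternating Laurent polynomials.
For $\ep=\pm1$ and $\kappa\in\Z$, consider the involution
\[
\iota g(x)=\ep x^\kappa g(x^{-1})
\]
on functions of one variable, and write $\iota_i$ for its action on the variable $x_i$.
Put
\[
V=\C[x^{\pm1}]^\iota,\qquad V_m=V\cap x^{-m}\C[x].
\]
The $\iota$-invariants of the ideal $(P(x),P(x^{-1}))$ are $(1+\iota)(P\C[x^{\pm1}])$. Hence
\begin{equation}\label{coker}
V/(1+\iota)(P\C[x^{\pm1}])\cong\bigl(\C[x^{\pm1}]/(P(x),P(x^{-1}))\bigr)^\iota.
\end{equation}

\begin{lem}\label{sym}
Suppose that every element of $\Xi(\JJ(\pi))$ is fixed by $\iota_1,\dots,\iota_n$. Then
\[
\Xi(e_Kv)=C\prod_{i=1}^n(1+\iota_i)\Psi(v)\qquad(v\in\Pi^\PP).
\]
\end{lem}
\begin{proof}
Take $u\in\JJ(\pi)$ with $\zeta(u)\neq0$.
By Lemma \ref{rank} (1), we have $hv=fu$ for some $f\in\TT$ and some nonzero $h\in\HH$.
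Then $f\bc/h=\Psi(v)/\Xi(u)$, so \eqref{Mac} gives
$\Xi(e_Kv)=C\,\Xi(u)\sum_ww(\Psi(v)/\Xi(u))$.
Inverting $x_i$ multiplies $\Xi(u)^{-1}$ by $\ep x_i^\kappa$, whence the formula.
\end{proof}

\subsection{Levels}
For $m\geq1$, let $\sigma_m$ be the operator on $\Omega_m$ of multiplication by
the characteristic function of the complement of $(\pp^{1-m-d})^n$.
Put $\Theta_m=\int_K\omega(k)\sigma_m\omega(k)^{-1}dk$, where $K$ has volume one.

\begin{lem}\label{shell}
The operator $\sigma_m$ commutes with $\PP$.
The operator $\Theta_m$ is self-adjoint with kernel $\Omega_{m-1}$.
\end{lem}
\begin{proof}
Clearly $\sigma_m$ commutes with $K\cap Q_n$.
It remains to consider $\bw^{-1}\bn(b)\bw$, where $b$ has entries in $\pp$.
Conjugation by $\omega(\bw)$ turns $1-\sigma_m$ into the average over translations by $\xi'\in(\pp^{m-1})^n$.
For $\xi\in(\pp^{-m-d})^n$, we have
$\xi b\,{}^t\overline{\xi'}\in\pp^{-d}$ and $\xi'b\,{}^t\overline{\xi'}\in\oo_F$.
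Hence $\omega(\bn(b))$ commutes with these translations on $\Omega_m$.

Since $\Theta_m$ is an average of orthogonal projections,
its kernel is the largest $K$-stable subspace of $\ker\sigma_m$.
A function in this subspace and its Fourier transform are both supported on $(\pp^{1-m-d})^n$.
So the subspace is $\Omega_{m-1}$.
\end{proof}

Consequently, for $u\in\JJ_m(\pi)$, we have $\sigma_mu\in\Pi^\PP$ and $\Theta_mu=e_K\sigma_mu$.
The series $\zeta(\sigma_mu)$ is the part of $\zeta(u)$ with $\lambda_n=-m-d$.

\begin{prop}\label{level}
For $m\geq0$, we have
\[
\Xi(\JJ_m(\pi))=\Xi(\JJ(\pi))\cap(x_1\cdots x_n)^{-m}\C[[x_1,\dots,x_n]].
\]
\end{prop}
\begin{proof}
As $\bc$ and $P(x_i)$ are invertible power series,
$\Xi(u)$ lies in the right hand side if and only if $\zeta(u)$ has only terms with $\lambda_n\geq-m-d$.
By descending induction, it suffices to prove that
$\zeta(u)\in\zeta(\JJ_{m-1}(\pi))$ whenever $m\geq1$, $u\in\JJ_m(\pi)$ and $\zeta(\sigma_mu)=0$.
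In this case, $\sigma_mu$ is $\HH$-torsion by Lemma \ref{rank}, and hence so is $\Theta_mu=e_K\sigma_mu$.
Thus $\zeta(\Theta_mu)=0$, and in particular $\zeta(\sigma_m\Theta_mu)=0$.
Repeating this, we get $\zeta(\Theta_m^ju)=0$ for all $j\geq1$.
The orthogonal projection onto $\Omega_{m-1}$ is a polynomial in $\Theta_m$ with constant term $1$.
It sends $u$ to a vector of $\JJ_{m-1}(\pi)$ with the same series.
\end{proof}

\section{Uniqueness}\label{sec.unique}
We now determine $\JJ_m$ for tempered representations and for standard modules.
This will give Theorem \ref{weil} (1).

\subsection{Tempered representations}
The following lemma will fix a normalization. For $\U_0$, we put $\JJ_m(\one)=\C$ for all $m\geq0$.

\begin{lem}\label{mackey}
If $z$ is an unramified character of $E^\times$ and $\pi'$ is a representation of $\U_{2n-2}$, then
$\JJ_m(\chi^{-1}z\rtimes\pi')\cong\bigoplus_{j=0}^m\JJ_j(\pi')$.
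\end{lem}
\begin{proof}
The left hand side is $(\chi^{-1}z\otimes\pi'\otimes\Omega_m)^{K\cap Q_1}$.
Write $\xi=(\xi_1,\xi')$ with $\xi_1\in E$.
By the formulas for $\omega$, a function $\varphi\in\Omega_m$ is fixed by
the integral points of the unipotent radical of $Q_1$ exactly when the following holds:
$\varphi(\xi_1,\cdot)=0$ for $\xi_1\notin\oo$,
and $\varphi(\xi_1,\cdot)$ lies in the space $\Omega_j$ for $\U_{2n-2}$ if $\xi_1\oo+\pp^m=\pp^j$.
The integers $0\leq j\leq m$ index the orbits of $\oo^\times$ on $\oo/\pp^m$, and the lemma follows.
\end{proof}

\begin{prop}\label{temp}
Let $\pi$ be irreducible and tempered.
If $\pi$ is not $\psi$-generic, then $\JJ(\pi)=0$.
If $\pi$ is $\psi$-generic, take $P$ and $c$ as in \S\ref{sec.rep}, and put
\begin{equation}\label{kappa}
\ep=-1,\qquad\kappa=2n-2+e+\nu-c.
\end{equation}
Then $\Xi$ is an isomorphism $\JJ_m(\pi)\rightarrow\bigwedge^nV_m$ for every $m\geq0$.
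If $e=2$, then $\kappa$ is even.
\end{prop}
\begin{proof}
\emph{Step 1: $\JJ(\pi)$ is torsion free.}
This is a variant of the Plancherel argument of \cite[Lemma 12.5]{GS}, used also in \cite{AOY} and \cite{At}.
At $\bm(\varpi^\lambda)$ with $\lambda_1\geq\dots\geq\lambda_n\geq0$,
a matrix coefficient of $\omega$ is $O(q_E^{-(\lambda_1+\dots+\lambda_n)/2})$.
As $\pi$ is tempered, the function $g\mapsto(\Pi(g)u,u)$ is square integrable for $u\in\JJ(\pi)$.
The spherical Plancherel measure of $(G,K)$ is absolutely continuous on the torus $|x_i|=1$ (see \cite{Mac}),
so $L^2(K\backslash G/K)$ has no $\HH$-torsion.
Hence neither has $\JJ(\pi)$.
By Lemma \ref{rank}, the first assertion follows, and $\Xi$ is injective in the generic case.
From now on, $\pi$ is $\psi$-generic.

\emph{Step 2: the functional equation.}
For $u\in\JJ(\pi)$, the series $\zeta(u)$ is the Rankin--Selberg integral
for $\U_{2n}\times\GL_n(E)$ of \cite{BS}, evaluated on the spherical section $f_x$
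whose Whittaker function on $\GL_n(E)$ is $1$ at the identity.
By Morimoto \cite[Theorem 3.1, Corollary 1.1]{Mori},
applying the normalized intertwining operator to the section multiplies the integral
by Shahidi's gamma factor, up to a sign.\footnote{The twisting character in this gamma factor
is the character $\chi$ occurring in $\omega(\bm(a))$, since the integral depends only on $\pi\otimes\omega$.
In the notation of \cite{Mori}, it is $\Upsilon^{-1}$, though the twist is written as $\Upsilon$ there.
The two coincide when $e=1$.}
As $\phi_\pi\chi$ is conjugate self-dual, this factor is a constant times
\[
\prod_ix_i^{c+2nd}P(x_i)/P(x_i^{-1}).
\]
By the Gindikin--Karpelevich formula and the rank one formula for local coefficients,
the normalized operator sends $f_x/D(x)$ to $f_{x^{-1}}/D(x^{-1})$,
up to a constant and a power of $x_1\cdots x_n$ which do not depend on $\pi$.
So the function in Lemma \ref{rank} (2) is $\beta(x)=\mathrm{const}\cdot x^{c+\kappa_1}P(x)/P(x^{-1})$,
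with $\kappa_1$ independent of $\pi$.
Inverting $x_i$ multiplies $\Delta D_0$ by $-x_i^{2-2n-e}$.
Therefore $\Xi(u)$ is fixed by all $\iota_i$ for some sign $\ep$ and for $\kappa=\kappa_0-c$,
where $\kappa_0$ is independent of $\pi$.
We use these $\ep$ and $\kappa$ until we have shown \eqref{kappa}.

\emph{Step 3: the image of $\Xi$.}
By the usual bound for tempered Whittaker functions and the factor $|\det a|^{1/2}$ in $\omega$,
the series $\zeta(u)$ converges for $0<|x_i|<q_E^{1/2}$.
By Lemma \ref{rank} (1), every component of the polar divisor of $\Xi(u)$
is then of the form $x_i=t$ with $|t|>1$, or $x_ix_j=q_E$ with $i\neq j$.
Inverting $x_i$ preserves the polar divisor, but sends each of these to a hypersurface of neither form.
So $\Xi(u)$ has no poles, and $\Xi(\JJ(\pi))\subset\bigwedge^nV$.
Because of the factor $D_0$, it vanishes where $x_1^e=1$.

Since $|\alpha_i|<1$, the polynomials $P(x)$ and $P(x^{-1})$ are coprime.
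By Lemma \ref{rank} (1), $\Psi(\Pi^\PP)$ contains $\bigwedge^n(P\C[x^{\pm1}])$.
Lemma \ref{sym} and \eqref{coker} now give $\Xi(\JJ(\pi))=\bigwedge^nV$,
and Proposition \ref{level} gives $\Xi(\JJ_m(\pi))=\bigwedge^nV_m$.
In particular, all elements of $V$ vanish where $x^e=1$.
Thus $\ep=-1$, and $\kappa$ is even if $e=2$.
For large $m$, we have $\dim V_m=m+\lfloor(\kappa_0-c+1)/2\rfloor$.

\emph{Step 4: the value of $\kappa_0$.}
Take $\pi=\chi^{-1}z_1\times\dots\times\chi^{-1}z_n\rtimes\one$ with general unitary unramified $z_i$.
Then $c=0$, and $\dim\JJ_m(\pi)=\binom{m+n}{n}$ by Lemma \ref{mackey}.
So $\lfloor(\kappa_0+1)/2\rfloor=n$.
If $e=2$, this gives $\kappa_0=2n$.
Let $e=1$, so that $d=\nu$.
For $\U_2$, a $K$-fixed function in $\Sc(E)$ and its Fourier transform are supported on $\oo$.
Hence the trivial representation of $\U_2$ has $\dim\JJ_m=1-\nu$,
and the Steinberg representation $\mathrm{St}$ has $\dim\JJ_m=(m+1)-(1-\nu)=m+\nu$.
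For $\pi=z_1\times\dots\times z_{n-1}\rtimes\mathrm{St}$,
we get $c=1$ and $\dim\JJ_m(\pi)=\binom{m+\nu+n-1}{n}$.
So $\lfloor\kappa_0/2\rfloor=n-1+\nu$, and $\kappa_0=2n-1+\nu$.
\end{proof}

From now on, $\iota$ is given by \eqref{kappa}, and we write $m_0=\lceil(c-\nu)/2\rceil$.
Then $\kappa+2m_0\in\{2n-1,2n\}$, and $\kappa$ is odd exactly when $e=1$ and $c\equiv\nu\bmod2$.
Put $y=x+x^{-1}$.
We have $V=g_0\C[y]$, where $g_0$ is $x^{n-1-m_0}(1-x)$ for odd $\kappa$,
and $x^{n-1-m_0}(1-x^2)$ for even $\kappa$.
The subspace $V_m$ corresponds to the polynomials of degree less than $n+m-m_0$.
With $\eta=g_0\wedge g_0y\wedge\dots\wedge g_0y^{n-1}$, it follows that
\begin{equation}\label{wedge}
{\textstyle\bigwedge^n}V_m=0\quad(m<m_0),\qquad
{\textstyle\bigwedge^n}V_{m_0+k}=\HH_k\,\eta\quad(k\geq0).
\end{equation}

\subsection{Standard modules}\label{sec.family}
Let $\tau_i$ and $\pi_0$ be irreducible and tempered.
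For unramified characters $z=(z_1,\dots,z_\ell)$, put
$I_z=\tau_1z_1\times\dots\times\tau_\ell z_\ell\rtimes\pi_0$.
Define $c$ and $P=P_z$ from the $L$-parameter of the inducing data, as in \S\ref{sec.rep}.
Then $c$ is constant, and $P_z$ is regular in $z$.
By restriction to $K$, the space $\JJ_m(I_z)$ does not depend on $z$.
For a Zariski dense set of unitary $z$, the representation $I_z$ is irreducible and tempered.

If $\pi_0$ is not $\psi$-generic, Proposition \ref{temp} therefore gives $\JJ(I_z)=0$ for all $z$.
Suppose that $\pi_0$ is $\psi$-generic.
Then every $I_z$ is of Whittaker type,
and its Jacquet integral $l_z$ is nonzero and regular in $z$ (\cite{CS}, \cite{Sh}).
Each coefficient of the series $\Xi(u)$ is regular in $z$.
By density, for every $z$,
\begin{equation}\label{family}
\Xi(\JJ_m(I_z))\subset{\textstyle\bigwedge^n}V_m,\qquad
\dim\JJ_m(I_z)=\dim{\textstyle\bigwedge^n}V_m.
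\end{equation}

Now let $I$ be a $\psi$-generic standard module \eqref{std}.
Write $I=\tau\rtimes\pi_0$, where $\tau$ is a standard module of $\GL_j(E)$.
Then $\tau^*\chi$ is also a standard module.
Let $P_-$ be the factor of $P$ given by $P_-(q_E^{-s})=L(s+\frac12,\tau^*\chi)^{-1}$.

\begin{lem}\label{poles}
There is $v\in(I\otimes\omega)^\PP$ with $\zeta(v)=\prod_{i=1}^nP_-(x_i)^{-1}$.
\end{lem}
\begin{proof}
We may assume that $j\geq1$.
Write $L(s,\tau^*\chi)=\prod_{i=1}^j(1-\gamma_iq_E^{-s})^{-1}$, allowing $\gamma_i=0$.
Let $\KK$ be the span of the functions $W(a)\Phi(\epsilon_ja)$ on $\GL_j(E)$,
where $W$ is a Whittaker function of $\tau^*\chi$ and $\Phi\in\Sc(E^j)$.
For right $\GL_j(\oo)$-invariant $g\in\KK$, consider
\[
\prod_{i,i'=1}^j(1-\gamma_ix_{i'})\cdot
\sum_\lambda\delta_{B_j}(\varpi^\lambda)^{-\frac12}g(\varpi^\lambda)s_\lambda(x_1,\dots,x_j).
\]
By \cite[Theorem 2.7, Proposition 9.4]{JPSS2}, the Rankin--Selberg integrals of two standard modules
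of $\GL_j(E)$ generate the same fractional ideal as the product of the $L$-factors of their inducing data.
An unramified standard module is generated by its spherical vector.
So the series above are Laurent polynomials without a common zero.
They form an ideal in the ring of symmetric Laurent polynomials, which must contain $1$.
By the Cauchy identity, the corresponding $g$ satisfies
$g(\varpi^\lambda)=\delta_{B_j}(\varpi^\lambda)^{1/2}s_\lambda(\gamma)$
for $\lambda_1\geq\dots\geq\lambda_j\geq0$, and vanishes at all other $\varpi^\lambda$.

Embed $\GL_i(E)$ in the upper left corner of $\GL_n(E)$.
For $f\in I$, put $W_f(a)=\chi(\det a)l(I(\bm(a))f)$.
For $j\leq i\leq n$, let $\KK_i$ be the span of the functions $W_f(a)\Phi(\epsilon_ia)$ on $\GL_i(E)$
with $\Phi\in\Sc(E^i)$.
If $f$ is supported on the open cell and is given there by a vector of $\tau\boxtimes\pi_0$
times a function $\varphi$ on the unipotent radical of $Q_j$, then
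\[
W_f(a)=\delta_{Q_j}(\bm(a))^{\frac12}W(a)\int\varphi(u)\psi_N(\bm(a)u\bm(a)^{-1})^{-1}du
\qquad(a\in\GL_j(E)),
\]
where $W$ can be any Whittaker function of $\tau^*\chi$.
If $\varphi$ has mass one and small support, the integral is $1$ for $\epsilon_ja$ in a given compact set.
Hence $g_j=\delta_{Q_j}^{1/2}g$ lies in $\KK_j$.

Let $i<n$, and suppose that $g_i\in\KK_i$ is right $\GL_i(\oo)$-invariant
and supported where $\epsilon_ia\in\oo^i$.
Convolving $f$ with a function on the unipotent column group $E^i\subset\GL_{i+1}(E)$
multiplies $W_f|_{\GL_i(E)}$ by an arbitrary $\Phi(\epsilon_ia)$.
So $g_i$ is the restriction of a single $W_f$.
By averaging, we may take $W_f$ right invariant under $\GL_i(\oo)\ltimes\oo^i$.
Multiply it by $\Phi(\epsilon_{i+1}a)$,
where $\Phi$ is the characteristic function of a small ball around $\epsilon_{i+1}$,
and average over $\GL_{i+1}(\oo)$.
After rescaling, this gives a right $\GL_{i+1}(\oo)$-invariant $g_{i+1}\in\KK_{i+1}$
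which extends $g_i$ and is supported where $\epsilon_{i+1}a$ is a primitive vector of $\oo^{i+1}$.

Finally, $\delta_{Q_n}^{-1/2}|\det|^{1/2}g_n=W_v$ for some $v\in I\otimes\omega$,
which we can take in $(I\otimes\omega)^\PP$ by \eqref{BC}.
Since $\delta_{Q_j}\delta_{B_j}=\delta_{Q_n}\delta_{B_n}$ on the diagonal torus of $\GL_j(E)$,
\[
\zeta(v)=\sum_{\lambda_1\geq\dots\geq\lambda_j\geq0}s_\lambda(q_E^{-1/2}\gamma)s_\lambda(x_1,\dots,x_n)
=\prod_{i=1}^nP_-(x_i)^{-1}.\qedhere
\]
\end{proof}

\begin{prop}\label{free}
For a $\psi$-generic standard module $I$,
the map $\Xi\colon\JJ_m(I)\rightarrow\bigwedge^nV_m$ is an isomorphism for every $m\geq0$.
\end{prop}
\begin{proof}
Put $P_+=P/P_-$.
It comes from the summands of the parameter with non-negative exponents,
so its reciprocal roots have absolute value less than $1$.
By Lemma \ref{poles}, the image of $\Psi$ contains $\bigwedge^n(P_+\C[x^{\pm1}])$.
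By \eqref{family}, Lemma \ref{sym} applies.
Together with \eqref{coker} for $P_+$, it gives $\Xi(\JJ(I))=\bigwedge^nV$.
So the map is surjective by Proposition \ref{level}, and bijective by \eqref{family}.
\end{proof}

\subsection{Proof of Theorem \ref{weil} (1)}
Let $I$ be the standard module of $\pi$.
If $I$ is not $\psi$-generic, then $\JJ(I)=0$.
Otherwise the assertions hold for $I$ by Proposition \ref{free} and \eqref{wedge}.
They pass to $\pi$ since $\JJ_m(I)\rightarrow\JJ_m(\pi)$ is surjective.
\qed

\section{Oldforms}\label{sec.old}
Theorem \ref{weil} (2) will follow from a computation of the invariant pairing in the model $\bigwedge^nV$.

\subsection{Bezout matrices}
Fix $\kappa$ and $m_0$ as above, and let $P=\prod_{i=1}^{2n}(1-\alpha_ix)$ with arbitrary $\alpha_i\in\C$.
Let $A$ be the multiset of the $\alpha_i$, with an extra $-1$ if $\kappa$ is odd.
Put
\[
p_m=(1+\iota)(x^{-m}P),\qquad\text{so that}\quad yp_m=p_{m+1}+p_{m-1}.
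\]
If $m>m_0$, then $\kappa+2m>2n$, so the lowest term of $p_m$ is $x^{-m}$ and $V_m=V_{m-1}\oplus\C p_m$.
Also $p_{m_0}\in V_{m_0+1}$.
Consider the projection $V\rightarrow V_{m_0}$ which kills all $p_m$ with $m>m_0$.
Its $n$-th exterior power sends $f\eta$ to $\mu_P(f)\eta$ for a linear form $\mu_P$ on $\HH$.
We define a bilinear form on $\HH_k$ by $S_P(f,f')=\mu_P(ff')$.

Write $p_m=g_0\hat p_m(y)$.
Then $\deg\hat p_{m_0+1}=n\geq\deg\hat p_{m_0}$.
Define the Bezout matrix $B_P=(B_{i,j})_{0\leq i,j<n}$ by
\[
\frac{\hat p_{m_0+1}(y)\hat p_{m_0}(y')-\hat p_{m_0}(y)\hat p_{m_0+1}(y')}{y-y'}
=\sum_{i,j}B_{i,j}\,y^iy'^j.
\]

\begin{lem}\label{bezout}
\begin{enumerate}
\item
There is a basis of $\HH_k$, depending polynomially on $P$, in which the matrix of $S_P$ is
$\bigoplus_{j=0}^n(\bigwedge^jB_P)^{\oplus\binom kj}$.
\item
The corank of $B_P$ is the maximal number of pairwise disjoint links in $A$.
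\item
Up to a nonzero constant, $\det B_P=\prod(1-\alpha\alpha')$,
where $\{\alpha,\alpha'\}$ runs over all unordered pairs of members of $A$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The elements $g_0y^i$ ($0\leq i<n$) and $p_{m_0+1},\dots,p_{m_0+k}$ form a basis of $V_{m_0+k}$.
We take their $n$-fold wedge products, with suitable signs, as a basis of $\HH_k\eta$.
The assertion is then a polynomial identity in the coefficients of $P$.
So we may assume that $P$ is real and has no zeros in $|x|\leq1$.
The symmetric form
\[
(g,g')=\frac1{4\pi\sqrt{-1}}\oint_{|x|=1}\frac{g(x)g'(x^{-1})}{P(x)P(x^{-1})}\frac{dx}x
\]
is $\iota$-invariant and positive definite on real Laurent polynomials, and $y$ is self-adjoint for it.
For $g\in V_m$, the number $(g,p_m)=2(g,x^{-m}P)$ is the coefficient of $x^{-m}$ in $g$.
So for $m>m_0$, the element $p_m$ has norm one and is orthogonal to $V_{m-1}$.
By the Christoffel--Darboux formula \cite[\S3.2]{Sz}, the reproducing kernel of $V_m$ is
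\[
(p_{m+1}\otimes p_m-p_m\otimes p_{m+1})/(y-y')
\]
for $m>m_0$.
Subtracting $p_{m_0+1}\otimes p_{m_0+1}$ and using the recurrence, we get the same formula for $m=m_0$.
Thus the Gram matrix of the $g_0y^i$ is $B_P^{-1}$.
For the induced form on $\bigwedge^nV$, we have $S_P(f,f')=(f\eta,f'\eta)/(\eta,\eta)$.
The subspaces $\bigwedge^{n-j}V_{m_0}\wedge p_{i_1}\wedge\dots\wedge p_{i_j}$ are mutually orthogonal,
and on each of them $S_P$ has the matrix $\det B_P\cdot\bigwedge^{n-j}B_P^{-1}$.
By Jacobi's theorem on complementary minors, this is $\bigwedge^jB_P$ after reordering and changing signs.

(2) The corank of a Bezout matrix is the degree of the greatest common divisor of the two polynomials.
Since $x^{-m_0}$ and $x^{-m_0-1}$ generate $\C[x^{\pm1}]$ over $\C[y]$,
this degree is the dimension of \eqref{coker}.
Let $n_\alpha$ be the number of $i$ with $\alpha_i=\alpha$.
A pair $\{\alpha,\alpha^{-1}\}$ with $\alpha\neq0,\pm1$ contributes $\min(n_\alpha,n_{\alpha^{-1}})$.
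On the $j$-th graded piece of the local ring at $1$ (resp.\ $-1$),
the involution $\iota$ acts by $(-1)^{j+1}$ (resp.\ $(-1)^{j+1+\kappa}$).
So $1$ contributes $\lfloor n_1/2\rfloor$,
and $-1$ contributes $\lfloor n_{-1}/2\rfloor$ for even $\kappa$ and $\lfloor(n_{-1}+1)/2\rfloor$ for odd $\kappa$.
The sum is the asserted number.

(3) The determinant is a symmetric polynomial in the $\alpha_i$ whose zero set is given by (2).
So it is a nonzero constant times $\prod_{i<j}(1-\alpha_i\alpha_j)^{s}\prod_i(1+\alpha_i)^{t}$,
where $s\geq1$, and $t\geq1$ exactly when $\kappa$ is odd.
Its degree in $\alpha_1$ is at most $2n$, so $(2n-1)s+t\leq2n$.
This forces $s=1$ and $t\leq1$, except when $n=1$ and $\kappa$ is even.
In that case, $B_P=\hat p_{m_0}=1-\alpha_1\alpha_2$ by direct calculation.
\end{proof}

\subsection{The invariant pairing}
Let $I_z$ be as in \S\ref{sec.family} with $\pi_0$ being $\psi$-generic, and let $u_0$ span $\JJ_{m_0}(I_z)$.
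The orthogonal projection onto $\Omega_{m_0}$ induces $\pr\colon\JJ(I_z)\rightarrow\C u_0$.

\begin{lem}\label{pairing}
For all $z$ and $f\in\HH$, we have $\pr(fu_0)=\mu_{P_z}(f)u_0$.
Consequently, for $u_0'\in\JJ'_{m_0}(I_z^\vee)$,
\[
\pair{fu_0,f'u_0'}=S_{P_z}(f,f')\pair{u_0,u_0'}\qquad(f,f'\in\HH_k).
\]
\end{lem}
\begin{proof}
Both sides of the first formula are regular in $z$.
So we may assume that $I_z$ is irreducible and tempered, and that $\Xi(u_0)=\eta$.
By Lemma \ref{shell}, the kernel of $\pr$ is spanned by the vectors
$\Theta_mu=e_K\sigma_mu$ with $m>m_0$ and $u\in\JJ_m(I_z)$.
As $D_0$ divides $\eta$, the function $\Psi(u)=\bc\,\Xi(u)$ is a Laurent polynomial.
Let $\Psi'$ be its coefficient of $x_n^{-m}$.
Since $\zeta(\sigma_mu)$ is the part of $\zeta(u)$ with $\lambda_n=-m-d$,
the determinant formula for $s_\lambda$ gives $\Psi(\sigma_mu)=\Psi'\wedge x^{-m}P$.
By Lemma \ref{sym}, $\Xi(\Theta_mu)$ lies in $\bigwedge^{n-1}V\wedge p_m$,
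which is killed by the projection defining $\mu_P$.
This proves the first formula.
The second follows because $Kg^{-1}K=KgK$ for all $g\in G$, so that $\HH$ acts by self-adjoint operators.
\end{proof}

\subsection{Proof of Theorem \ref{weil} (2)}
Suppose that $\JJ(\pi)\neq0$.
Then the standard module $I$ is $\psi$-generic,
and the image of $u_0\in\JJ_{m_0}(I)$ spans $\JJ_{m_0}(\pi)\neq0$.
By duality, $\JJ'_{m_0}(\pi^\vee)=\C u_0'$ is the first nonzero space for $\pi^\vee\subset I^\vee$,
and $\pair{u_0,u_0'}\neq0$.
By part (1), the dual spaces $\JJ_{m_0+k}(\pi)$ and $\JJ'_{m_0+k}(\pi^\vee)$
are $\HH_ku_0$ and $\HH_ku_0'$.
So their dimension is the rank of $S_P$ on $\HH_k$, by Lemma \ref{pairing}.
By Lemma \ref{bezout}, $B_P$ has rank $r$, and
\[
\dim\JJ_{m_0+k}(\pi)=\sum_j\binom rj\binom kj=\binom{k+r}r.
\]
In particular, the cyclic $\HH$-module $\JJ(\pi)$ is free if $r=n$, and is torsion otherwise.
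The last assertion follows from Lemma \ref{rank}.
\qed

\section{Existence}\label{sec.exist}
It remains to decide when the newform of a standard module survives in the Langlands quotient.
By \S\ref{sec.family}, we may assume that the standard module \eqref{std} of $\pi$ is $\psi$-generic.
If $\pi$ is tempered, there is neither a link nor a pole, and $\JJ(\pi)\neq0$.
So we assume that $\ell\geq1$.

\subsection{Jacquet integrals of newforms}
For $t\in\C$ near $0$, put
\begin{align*}
I_t&=\tau_1|\det|^{(1+t)s_1}\times\dots\times\tau_\ell|\det|^{(1+t)s_\ell}\rtimes\pi_0,\\
I_t^-&=\tau_1^*|\det|^{-(1+t)s_1}\times\dots\times\tau_\ell^*|\det|^{-(1+t)s_\ell}\rtimes\pi_0.
\end{align*}
They have the same $c$ and the same polynomial $P_t$.
Let $u_0$ and $u_0^-$ span $\JJ_{m_0}(I_t)$ and $\JJ_{m_0}(I_t^-)$, independently of $t$.
Let $\Xi_t$ and $\Xi_t^-$ be defined by the Jacquet integrals $l_t$ and $l_t^-$.
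By \eqref{family}, we can write
\[
\Xi_t(u_0)=h(t)\eta,\qquad\Xi_t^-(u_0^-)=h^-(t)\eta
\]
with holomorphic $h$ and $h^-$.
Proposition \ref{free} says that $h(0)\neq0$.

\begin{lem}\label{order}
The order of $h^-$ at $t=0$ is the number $b$ of links in $A(\pi)$.
\end{lem}
\begin{proof}
Each reciprocal root of $P_t$ has the form $\alpha q_E^{(1+t)s}$ with $|\alpha|<1$ and real $s$.
So for a link, the sum of the exponents $s$ is nonzero (the extra member $-1$ has exponent $0$),
and the corresponding factor in Lemma \ref{bezout} (3) has a simple zero at $t=0$.
Hence $\ord_{t=0}\det B_{P_t}=b$.

Take $k\geq n$ so large that $\Xi_0^-$ is nonzero on $\JJ_{m_0+k}(I_0^-)$, using Lemma \ref{rank} (2).
Consider
\[
Y_t\colon\HH_k\rightarrow\JJ_{m_0+k}(I_t^-),\qquad f\mapsto fu_0^-.
\]
The contragredient of $I_0^-$ is a $\psi^{-1}$-generic standard module.
By Proposition \ref{free}, the analogous map for $(I_t^-)^\vee$ and $\JJ'$ is invertible near $t=0$.
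By Lemma \ref{pairing}, $Y_t$ and $S_{P_t}$ therefore have the same elementary divisors over $\C[[t]]$.
By Lemma \ref{bezout} (1), the largest one is $\det B_{P_t}$.
So $Y_t^{-1}$ has a pole of order exactly $b$.
After identifying $\HH_k\eta$ with $\HH_k$, we have $\Xi_t^-=h^-(t)Y_t^{-1}$.
The left hand side is holomorphic and nonzero at $t=0$, whence the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{weil} (3)}
The standard intertwining operator $M_t\colon I_t\rightarrow I_t^-$ is holomorphic near $0$,
and the image of $M_0$ is $\pi$.
Write $M_tu_0=\rho(t)u_0^-$.
By part (1), we have $\JJ(\pi)\neq0$ if and only if $\rho(0)\neq0$.
The local coefficient $C(t)$ is defined by $l_t=C(t)\,l_t^-\circ M_t$, so that
\[
h(t)=C(t)\rho(t)h^-(t).
\]
Let $R_t$ be the adjoint action of the parameter of $I_t$
on the nilradical of the dual parabolic subalgebra.
It is a sum of twists of tempered representations with exponents $(1+t)s$, where $s>0$.
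By \cite[Theorem 3.5]{Sh}, $C(t)$ is $L(1,R_t^\vee)/L(0,R_t)$ times an invertible holomorphic function.
The $L$-factors of representations with non-negative exponents are finite at $s=1$, and $L(0,R_0)$ is finite.
So the order of the pole of $C(t)$ at $t=0$ is that of $L(s,R_0^\vee)$ at $s=1$,
which is that of $L(s,\phi_\pi,\Ad)$ at $s=1$.
By Lemma \ref{order}, $\rho(0)\neq0$ if and only if this order equals $b$.
\qed

\section{Fourier--Jacobi modules}\label{sec.FJ}
Finally we prove Theorems \ref{FJ} and \ref{odd}.
In this section, $e=1$ and $\nu=d=0$.

\subsection{Comparison with the types}
For $j\geq0$, let $Z_j\subset Z$ correspond to $\pp_F^{-j}\subset F$,
and let $e_j$ be the projection onto the $(Z_j,\psi)$-eigenspace.
The next lemma is a simple case of an averaging argument of Rodier \cite{Ro}.

\begin{lem}\label{inj}
Let $K'$ be a compact open subgroup of $G$, and let $j\geq1$.
Suppose that for each $u\in1+\pp_F^j$, some $k\in K'$ satisfies $kf_n=tf_n$ with $t\overline t=u$.
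Then for any representation $\pi$, a vector $v\in\pi^{K'}$ has zero image in $\pi_\psi$
if and only if $e_jv=0$.
In particular, $e_j\pi^{K'}\cong\pi_\psi^{K'}$.
\end{lem}
\begin{proof}
The image of $v$ is zero if and only if $e_iv=0$ for large $i$.
For $i\geq j$, we have $e_jv=\sum_uv_u$,
where $u$ runs over $(1+\pp_F^j)/(1+\pp_F^i)$
and $v_u$ is the component of $v$ on which $Z_i$ acts by $\psi(u\,\cdot)$.
The given elements of $K'$ permute the $v_u$ transitively, and $v_1=e_iv$.
\end{proof}

The lemma applies to $K'=K_{2m}^W$ and $j=m\geq1$.
As $Z_m$ normalizes $K_{2m}^W$, it identifies $\pi_\psi^{K_{2m}^W}$
with the $(Z_m,\psi)$-eigenspace in $\pi^{K_{2m}^W}$.
The elements $\diag(t,\one_{2n-2},\overline t^{-1})$ with $t\in\oo^\times$ also normalize $K_{2m}^W$.
So this eigenspace is isomorphic to the one for $\psi(u\,\cdot)$ for any $u\in\oo_F^\times$.

\begin{rem}\label{full}
It follows that $\dim\pi^{K_{2m}^W}\geq(q-1)q^{m-1}\dim\pi_\psi^{K_{2m}^W}$ for $m\geq1$.
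The difference comes from the vectors fixed by $Z_1$, which we do not count.
\end{rem}

\begin{prop}\label{graded}
Let $m\geq1$. If $E^1\cap(1+\pp^m)$ acts trivially on $\pi$, then
$\JJ_m(\pi)/\JJ_{m-1}(\pi)\cong\pi_\psi^{K_{2m}^W}$.
\end{prop}
\begin{proof}
To include $p=2$, we write the Heisenberg group of $W$ as
\[
\{(w,t)\in W\times E\mid t-\overline t=\pair{w,w}\},\qquad
(w,t)(w',t')=(w+w',t+t'+\pair{w,w'}),
\]
with $G$ acting on the first coordinate.
It acts on $\Sc(E^n)$ compatibly with $\omega$, with central character $\psi^{\pm1}$.
The characteristic function $\varphi_0$ of $\oo^n$ is fixed by $K$
and by all $(w,t)$ with $w\in\Gamma$ and $t\in\oo$.
Hence the line spanned by $\varphi_w=(w,t)\varphi_0$ depends only on $w\bmod\Gamma$.
These lines are permuted by $K$, and $\Omega_m$ is their direct sum over $w\in\varpi^{-m}\Gamma/\Gamma$.
Extend $\psi$ to $F+\oo$ trivially on $\oo$.
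We have $(w,t)^{-1}(kw,t)=(kw-w,-\pair{w,kw-w})$.
So an element $k\in K$ with $kw-w\in\Gamma$ acts on $\varphi_w$ by $\psi(\mp\pair{w,kw-w})$.

Apply this to $k\in E^1\cap(1+\pp^m)$, where the argument is $\mp(\overline k-1)\pair{w,w}$.
For $i\geq1$ and $k\in E^1\cap(1+\pp^i)$,
the class of $\overline k-1$ runs over all elements of trace zero in $\pp^i/\pp^{i+1}$.
As $\pair{w,w}$ also has trace zero,
$E^1\cap(1+\pp^m)$ fixes $\varphi_w$ if and only if $\pair{w,w}\in\pp^{-m}$.
Only these $w$ contribute to $(\pi\otimes\Omega_m/\Omega_{m-1})^K$.
For such $w\notin\varpi^{1-m}\Gamma$, the vector $\varpi^mw$ is congruent modulo $\varpi^m\Gamma$
to a primitive isotropic vector, and $K$ is transitive on primitive isotropic vectors.
So these lines span $\Ind_{S}^K\theta$, where
\[
S=\{k\in K\mid kf_{-n}\equiv f_{-n}\bmod\varpi^m\Gamma\},\qquad
\theta(k)=\psi(\pm\varpi^{-2m}k_{1,2n}).
\]
Thus $\JJ_m(\pi)/\JJ_{m-1}(\pi)$ is the $(S,\theta^{-1})$-eigenspace of $\pi$.
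Conjugation by $\diag(\varpi^{-m},\one_{2n-2},\varpi^m)$ carries $S$ to $K_{2m}^WZ_m$,
and $\theta^{-1}$ to the character which is trivial on $K_{2m}^W$ and is $\psi^{\mp1}$ on $Z_m$.
The discussion after Lemma \ref{inj} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{FJ}}
If $m<a(\pi)$, then $\pi^{K_{2m}^W}=0$.
For $m\geq\max(1,a(\pi))$, Proposition \ref{graded} gives
\[
\dim\pi_\psi^{K_{2m}^W}=\dim\JJ_m(\pi)-\dim\JJ_{m-1}(\pi).
\]
If $\pi$ is not $\psi$-relevant or $r=0$, this is zero for large $m$ by Theorem \ref{weil}.
As the spaces $\pi_\psi^{K_{2m}^W}$ increase with $m$, they all vanish.

Let $\pi$ be $\psi$-relevant with $r\geq1$.
Theorem \ref{weil} gives the assertion for $m\geq1$.
In particular, $\pi_\psi\neq0$, so $\pi$ is not trivial.
For $m=0$, the space $\pi^K=\JJ_0(\pi)$ is a line if $m_\pi=0$, and is zero otherwise.
We must show that a nonzero $v\in\pi^K$ survives in $\pi_\psi$.
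If it does not, then $e_1v=0$ by Lemma \ref{inj}.
The non-trivial characters of $Z_1/Z_0$ are conjugate under diagonal elements of $K$, so $Z_1$ fixes $v$.
But $K$ and $Z_1$ generate $G$: the group they generate contains $\diag(\varpi,\one_{2n-2},\varpi^{-1})$,
and one can use the Cartan decomposition.
Then $\pi$ is trivial, a contradiction.
\qed

\subsection{Proof of Theorem \ref{odd}}
Assume that $p$ is odd and $n\geq2$.
We first show that Lemma \ref{inj} can be applied inside a single compact group.

\begin{lem}\label{compact}
Let $K'\supset K^J$ be a compact open subgroup which is not conjugate to $K$.
Then there is $j\geq1$ such that $(K',j)$ satisfies the hypothesis of Lemma \ref{inj},
and $K'$ and $Z_j$ generate a compact group.
\end{lem}
\begin{proof}
For an isotropic vector $v$, let $T_v$ be the group of transvections
$w\mapsto w+b\pair{w,v}v$ with $b\in\oo_F$.
If $\pair{v,v'}=t\neq0$, then $T_v$ and $T_{v'}$ act on $Ev+Ev'$, in a suitable basis,
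as the upper and lower elementary matrices with entries in $\oo_F$ and $t\overline t\oo_F$.

Let $O=K'f_1$.
This orbit is stable under $\oo^\times$, and $K'$ contains $T_{f_n}$ and $T_v$ for all $v\in O$.
As $K'$ is compact, $\pair{O,O}\subset\oo$.
So $O$ spans an integral $K'$-stable lattice $\Lambda$.
Since $K'\supset K^J$, it contains $f_n$ and $\Gamma_0=\bigoplus_{|i|<n}\oo f_i$.
Hence $\Lambda=\Gamma_0\oplus L$ with $L\subset Ef_n+Ef_{-n}$.
Write $\pair{\Lambda,f_n}=\pp^i$, and choose $v\in O$ with $\pair{v,f_n}\in\varpi^i\oo^\times$.

Suppose that $i=0$.
Then $L=\oo f_n+\oo(f_{-n}+tf_n)$ with $t\in F$.
After conjugating $K'$ by an element of $Z$, which centralizes $K^J$, we have $\Lambda=\Gamma$.
We may assume that $\pair{f_n,v}=1$, and then $K^J$ moves $v$ to $f_{-n}$.
So $K'\subset K$ contains $K^J$ and $T_{f_{-n}}$, which generate $K$.
This case is excluded, so $i\geq1$.

Suppose that $\Lambda$ is self-dual.
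Then $\varpi^{-i}f_n\in\Lambda$, so $Z_{2i}$ stabilizes $\Lambda$.
The group generated by $T_{f_n}$ and $T_v$ contains elements multiplying $f_n$ by any $t\in1+\pp_F^{2i}$.
As $p$ is odd, we can take $j=2i$.

Suppose that $\Lambda$ is not self-dual.
Then every isotropic vector of $L/\varpi L$ lies in the radical.
Since $v$ is isotropic and $\pair{v,\Lambda}=\oo$, its component in $\Gamma_0$ is primitive.
Moving $v$ by $\U(\Gamma_0)$ and a unit, we may assume that $\pair{f_1,v}=1$.
Then $K'$ contains the two involutions which are $-1$ on $Ef_1+Ef_{-1}$ and on $Ef_1+Ev$, respectively,
and $1$ on the orthogonal complements.
Their product fixes $f_1$ and sends $f_n$ to $f_n+2\pair{f_n,v}f_1$.
Conjugating by diagonal elements of $K^J$ and taking products,
we obtain elements of $K'$ which fix $f_1$ and send $f_n$ to $f_n+tf_1$, for all $t\in\pp^i$.
In $K^J$, there are elements which fix $f_n$ and send $f_1$ to $f_1+tf_n$, for all $t\in\oo$.
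Products of these multiply $f_n$ by any element of $1+\pp^i$.
Since $Z_i$ stabilizes $\Lambda$, we can take $j=i$.
\end{proof}

Now let $c$ and $K'$ be as in Theorem \ref{odd}.
Take the parameter of a square integrable representation of $\mathrm{PGL}_2(F)$ of conductor $c$,
restrict it to $W_E\times\mathrm{SL}_2(\C)$, and add $2n-4$ trivial characters.
This gives a tempered parameter $\phi_0$ for $\U_{2n-2}$ with conductor $c$ and trivial determinant.
Let $\pi_0$ be the $\psi$-generic member of its $L$-packet, and put $I_z=z\rtimes\pi_0$.

For general unitary $z$, we have $I_z\in\mathcal{R}_c$, so $(I_z)_\psi^{K'}\neq0$.
As $I_z$ is ramified, $K'$ is not conjugate to $K$.
Take $j$ as in Lemma \ref{compact}.
Then $e_jI_z^{K'}\neq0$.
This condition concerns only the restriction of $I_z$ to a compact group, so it holds for every $z$.
Take $z=|\cdot|^{1/2}$.
By complete reducibility for that compact group,
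some irreducible subquotient $\pi$ of $I_z$ satisfies $e_j\pi^{K'}\neq0$.
Then $\pi_\psi^{K'}\neq0$ by Lemma \ref{inj}.
Since $K'\supset K_{2m}^W$ for large $m$, Proposition \ref{graded} gives $\JJ(\pi)\neq0$.

Let $\pi'$ be the $\psi$-generic subquotient of $I_z$.
By \cite[Proposition B.1]{GI}, its parameter is the unique one with the infinitesimal character of $I_z$
whose adjoint $L$-function is regular at $s=1$.
This is the tempered parameter $\phi_0\oplus\mathrm{std}$,
where $\mathrm{std}$ is the standard representation of $\mathrm{SL}_2(\C)$.
So $\pi'\in\mathcal{R}_{c+1}$.
As $c$ is odd, we have $\lceil c/2\rceil=\lceil(c+1)/2\rceil$.
By Proposition \ref{temp} and \eqref{family}, $\dim\JJ_m(\pi')=\dim\JJ_m(I_z)$ for all $m$.
Hence $\JJ$ kills every other subquotient of $I_z$, and $\pi=\pi'$.
\qed

\begin{thebibliography}{99}
\bibitem{At} H.~Atobe,
\emph{Local newforms for generic representations of unramified even unitary groups I: Even conductor case},
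Forum Math. Sigma \textbf{13} (2025), e23; arXiv:2307.08174.

\bibitem{AKY} H.~Atobe, S.~Kondo and S.~Yasuda,
\emph{Local newforms for the general linear groups over a non-archimedean local field},
Forum Math. Pi \textbf{10} (2022).

\bibitem{AOY} H.~Atobe, M.~Oi and S.~Yasuda,
\emph{Local newforms for generic representations of unramified odd unitary groups and Fundamental Lemma},
arXiv:2206.09515.

\bibitem{BS} A.~Ben-Artzi and D.~Soudry,
\emph{$L$-functions for $\U_m\times R_{E/F}\GL_n$ $(n\leq[m/2])$},
Contemp. Math. \textbf{488} (2009), 13--59.

\bibitem{BZ} I.~N.~Bernstein and A.~V.~Zelevinsky,
\emph{Induced representations of reductive $p$-adic groups I},
Ann. Sci. \'Ecole Norm. Sup. \textbf{10} (1977), 441--472.

\bibitem{BK} C.~J.~Bushnell and P.~C.~Kutzko,
\emph{Smooth representations of reductive $p$-adic groups: structure theory via types},
Proc. London Math. Soc. \textbf{77} (1998), 582--634.

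\bibitem{C1} W.~Casselman,
\emph{On some results of Atkin and Lehner},
Math. Ann. \textbf{201} (1973), 301--314.

\bibitem{C2} W.~Casselman,
\emph{The unramified principal series of $p$-adic groups I},
Compositio Math. \textbf{40} (1980), 387--406.

\bibitem{CS} W.~Casselman and J.~Shalika,
\emph{The unramified principal series of $p$-adic groups II},
Compositio Math. \textbf{41} (1980), 207--231.

\bibitem{Ch} Y.~Cheng,
\emph{Local newforms for generic representations of unramified $\U_{2n+1}$ and Rankin--Selberg integrals},
arXiv:2207.02118.

\bibitem{D} G.~Dang,
\emph{Local newforms and spherical characters for unitary groups},
arXiv:2311.17700.

\bibitem{GI} W.~T.~Gan and A.~Ichino,
\emph{The Gross--Prasad conjecture and local theta correspondence},
Invent. Math. \textbf{206} (2016), 705--799.

\bibitem{GS} W.~T.~Gan and G.~Savin,
\emph{Representations of metaplectic groups I},
Compos. Math. \textbf{148} (2012), 1655--1694.

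\bibitem{H} G.~Henniart,
\emph{Correspondance de Langlands et fonctions $L$ des carr\'es ext\'erieur et sym\'etrique},
Int. Math. Res. Not. (2010), 633--673.

\bibitem{JPSS1} H.~Jacquet, I.~I.~Piatetski-Shapiro and J.~Shalika,
\emph{Conducteur des repr\'esentations du groupe lin\'eaire},
Math. Ann. \textbf{256} (1981), 199--214.

\bibitem{JPSS2} H.~Jacquet, I.~I.~Piatetski-Shapiro and J.~Shalika,
\emph{Rankin--Selberg convolutions},
Amer. J. Math. \textbf{105} (1983), 367--464.

\bibitem{Mac} I.~G.~Macdonald,
\emph{Spherical functions on a group of $p$-adic type},
Ramanujan Institute, Madras, 1971.

\bibitem{Mok} C.~P.~Mok,
\emph{Endoscopic classification of representations of quasi-split unitary groups},
Mem. Amer. Math. Soc. \textbf{235} (2015), no.~1108.

\bibitem{Mori} K.~Morimoto,
\emph{On gamma factors of Rankin--Selberg integrals for $\U_{2\ell}\times\mathrm{Res}_{E/F}\GL_n$},
arXiv:2306.07026.

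\bibitem{RS} B.~Roberts and R.~Schmidt,
\emph{Local newforms for $\mathrm{GSp}(4)$},
Lecture Notes in Math. \textbf{1918}, Springer, 2007.

\bibitem{Ro} F.~Rodier,
\emph{Mod\`ele de Whittaker et caract\`eres de repr\'esentations},
Lecture Notes in Math. \textbf{466}, Springer, 1975, 151--171.

\bibitem{Sh} F.~Shahidi,
\emph{A proof of Langlands' conjecture on Plancherel measures; complementary series for $p$-adic groups},
Ann. of Math. \textbf{132} (1990), 273--330.

\bibitem{SZ} N.-P.~Skoruppa and D.~Zagier,
\emph{Jacobi forms and a certain space of modular forms},
Invent. Math. \textbf{94} (1988), 113--146.

\bibitem{Sz} G.~Szeg\H{o},
\emph{Orthogonal polynomials}, 4th ed.,
Amer. Math. Soc., 1975.
\end{thebibliography}

\end{document}
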